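\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dbar}{\bar d}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\td}{td}

\title[Convergence via local drift and minorization]{Dimension-free convergence rates for reversible Markov chains via local drift and minorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

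\begin{abstract}
Convergence bounds from drift and minorization typically deteriorate exponentially with the dimension, because a minorization condition asks all coordinates to regenerate at once. We show that for Gibbs and other component-wise samplers of Markov random fields on general state spaces, it is enough to verify drift and minorization one coordinate at a time.

On a path, and more generally on a tree-like graph of polynomial growth, these local conditions alone give a spectral gap per sweep that does not depend on the number of coordinates, however strong the interactions are. On an arbitrary graph of bounded degree they give a gap whose logarithm is controlled by the treedepth in place of the dimension. In particular, the gap is polynomial for bounded treewidth. On any graph of polynomial growth the gap is dimension-free as soon as a condition of Dobrushin--Shlosman type holds on a single sublevel set of the drift functions.

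We assume no convexity, smoothness or compactness. As an application, we obtain a convergence rate that is uniform in the length of the time series for a class of nonlinear state space models with multimodal posteriors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

The method of drift and minorization \cite{MT94,R95} is the standard way to bound the convergence rate of a Markov chain on a general state space. It works best for reversible chains with nonnegative eigenvalues. For these, Baxendale \cite{B05} and Jerison \cite{J19} showed that the distance from stationarity decays at least as fast as the tail of the random time at which the chain forgets its past.

In high dimension this time is usually enormous. Forgetting $n$ coordinates simultaneously has probability exponentially small in $n$, even for chains that converge quickly. Qin and Hobert \cite{QH21} proved that no better use of single-step drift and minorization data can repair this. A recent survey \cite[Section 2.4.2]{P26} traces the difficulty to the fact that minorization conditions do not tensorize.

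This paper gives a version of the method that does tensorize. We consider samplers that update one coordinate at a time, for a target whose coordinates interact along the edges of a graph. The hypotheses are a drift condition and a minorization condition for each single update, in terms of that coordinate and its neighbors. There are three main results.
\begin{itemize}
\item On a path or a tree-like graph of polynomial growth, the local conditions imply a spectral gap per sweep that is bounded below independently of $n$ (Theorem \ref{thm:tree}). No weak dependence is needed.
\item On every graph of bounded degree, they imply a gap of at least $c^{\td(G)}$, where $\td(G)$ is the treedepth (Theorem \ref{thm:td}). This replaces the exponent $n$ by $\log n$ for bounded treewidth and by $\sqrt n$ for planar graphs.
\item On every graph of polynomial growth, the gap is dimension-free if the target has weak dependence at one scale, on one sublevel set of the drift functions (Theorem \ref{thm:main}).
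\end{itemize}

For finite spin systems, results of this kind are proved by comparing the sampler with one that resamples whole blocks. The comparison uses a lower bound on the gap of a block that holds for all boundary values. Our hypotheses give no such bound. A block may be almost frozen when its boundary values are large, and among $n$ coordinates some will usually be large. We therefore build auxiliary reversible chains whose Dirichlet forms are dominated by that of the sampler whatever the boundary values are. A coupling shows that an auxiliary chain converges at a good rate, with a prefactor that depends on $n$ and on the starting point. As in \cite{B05,J19}, reversibility makes the prefactor irrelevant to the rate. The resulting Poincar\'e inequality passes back to the original sampler.

\subsection{Local drift and minorization}

Let $G$ be a finite graph with $n$ vertices, called sites, and write $|u-v|$ for the graph distance. For $\Lambda\subset G$, let $\partial\Lambda$ be the set of sites outside $\Lambda$ with a neighbor in $\Lambda$, and put $\bar\Lambda=\Lambda\cup\partial\Lambda$. We abbreviate $\{v\}$ to $v$. A graph has \emph{growth exponent} $D$, a positive integer, if every ball of radius $r$ has at most $(1+r)^D$ vertices.

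The state space is a product $\X=\prod_{v\in G}\X_v$ of Polish spaces. The target $\pi$ has a density, with respect to a product of $\sigma$-finite measures, that is a product of positive measurable factors indexed by cliques of $G$. We assume that for every $\Lambda\subset G$ and $x\in\X$, the product of the factors involving $\Lambda$ is integrable in $x_\Lambda$. This defines, for every $x$, the kernel $\pi_\Lambda(x,\cdot)$ that resamples the coordinates in $\Lambda$ from their conditional law. That law depends only on $x_{\partial\Lambda}$, and it is a product over the connected components of $\Lambda$.

For each site $v$ we are given a Markov kernel $K_v$ that changes only the coordinate $v$, reads only $x_{\bar v}$, and is reversible with respect to $\pi_v(x,\cdot)$ for every $x$. The Gibbs update $K_v=\pi_v$ and Metropolis updates are examples. The random scan sampler is
\[
P=\frac1n\sum_{v\in G}K_v .
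\]
Let $H=n(I-P)=\sum_v(I-K_v)$. The \emph{spectral gap per sweep} is the largest $\gamma$ such that
\[
\gamma\Var_\pi(f)\le\langle f,Hf\rangle_\pi\qquad\text{for all }f\in L^2(\pi).
\]

\begin{defn}
\label{defn:drift}
The sampler satisfies a \textbf{local drift condition} if there are measurable functions $V_v:\X_v\to[1,\infty)$ and constants $0<\lambda<1$, $b\ge1$, $c_{vu}\ge0$ such that
\[
K_vV_v(x)\le\sum_{u\in\bar v}c_{vu}V_u(x)+b,\qquad \sum_{u\in\bar v}c_{vu}\le\lambda
\]
for all $v$ and $x$. Here $V_u(x)$ stands for $V_u(x_u)$.
\end{defn}

We say that $x$ has \emph{level $R$ on $\Lambda$} if $V_u(x)\le R$ for every $u\in\Lambda$. The set of states with level $R$ on all of $G$ is denoted by $C_R$.

\begin{defn}
\label{defn:minor}
The sampler satisfies a \textbf{local minorization condition} if there are a function $\e:[1,\infty)\to(0,1]$ and probability measures $\nu_v$ on $\{V_v\le b\}$ with the following property. Whenever $x$ has level $R$ on $\bar v$, the law of the coordinate $v$ under $K_v(x,\cdot)$ is at least $\e(R)\nu_v$.
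\end{defn}

Both conditions are in force for the rest of the paper, and we call $(\lambda,b,\e)$ the \emph{local data}. The function $\e$ may decay arbitrarily fast. Write $\nu_\Lambda=\bigotimes_{v\in\Lambda}\nu_v$ and $\nu=\nu_G$. As in \cite{J19}, the minorization measure is a natural initial distribution.

\begin{prop}
\label{prop:start}
We have $d\nu/d\pi\le e^{Cn}$, where $C$ depends only on the local data. Consequently, if $P$ has nonnegative eigenvalues, as it does for the Gibbs sampler, then
\[
\|\nu P^t-\pi\|_\TV\le e^{Cn}(1-\gamma/n)^t\qquad\text{for all }t\ge0 .
\]
\end{prop}

\subsection{Convergence without weak dependence}

\begin{thm}
\label{thm:tree}
Suppose that the sites can be divided into nonempty cells of at most $w$ sites, indexed by the vertices of a tree with growth exponent $D$, so that each edge of $G$ lies within a cell or joins adjacent cells. Then $\gamma\ge c$, where $c>0$ depends only on $D$, $w$ and the local data.
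\end{thm}

The theorem covers state space models of any fixed order, with a latent vector of any fixed length at each time. It also covers banded models, cycles, strips and combs.

On a general graph the relevant parameter is the \emph{treedepth}. It is defined recursively on induced subgraphs. The empty graph has treedepth $0$, and a disconnected graph has the largest treedepth of its components. A connected graph $B$ has $\td(B)=1+\min_{v\in B}\td(B\setminus v)$.

\begin{thm}
\label{thm:td}
If $G$ has maximum degree at most $\Delta$, then $\gamma\ge c^{\td(G)}$, where $c>0$ depends only on $\Delta$ and the local data.
\end{thm}

Repeated removal of separators shows that the treedepth is $O(\log n)$ for graphs of bounded treewidth, $O(\sqrt n)$ for planar graphs, and $O(n^{1-1/k})$ for cubes in $\Z^k$ with $k\ge2$; see \cite{NO12}. By Proposition \ref{prop:start}, the Gibbs sampler started from $\nu$ therefore mixes in polynomial time on every graph of bounded degree and bounded treewidth.

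\subsection{Weak dependence on a sublevel set}

For probability measures $\mu,\mu'$ on a product space, let $\dbar(\mu,\mu')$ be the least expected number of unequal coordinates under a coupling of $\mu$ and $\mu'$. This is a metric.

\begin{defn}
\label{defn:mixing}
Let $L\ge1$ be an integer and $0<\alpha\le1$. The target is \textbf{$(L,\alpha)$-mixing on $C_R$} if there is a random set $\Lambda\subset G$ such that:
\begin{enumerate}
\item the connected components of $\Lambda$ have diameter at most $L$ in $G$;
\item $\Prob(v\in\Lambda)\ge\alpha$ for every site $v$;
\item $\E\,\dbar\big(\pi_\Lambda(x,\cdot),\pi_\Lambda(y,\cdot)\big)\le1-\alpha$ for all $x,y\in C_R$ that differ at exactly one site.
\end{enumerate}
\end{defn}

The condition involves only blocks of bounded size, and it places no restriction on boundary values above level $R$. For $\Lambda\subset G$ put
\[
H_\Lambda=\sum_{v\in\Lambda}(I-K_v),\qquad S^s_\Lambda=e^{-sH_\Lambda}\quad(0\le s<\infty),\qquad S^\infty_\Lambda=\pi_\Lambda .
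\]
Thus $S^s_\Lambda$ updates each site of $\Lambda$ at rate $1$ for time $s$. Averaging over the random set in Definition \ref{defn:mixing} gives a Markov kernel $Q_s=\E S^s_\Lambda$.

\begin{thm}
\label{thm:main}
Let $G$ have growth exponent $D$. There is a constant $A=A(D,\lambda,b)$ such that the following holds. If $\pi$ is $(L,\alpha)$-mixing on $C_R$ with $R=(2L/\alpha)^A$, then $\gamma\ge c$. Moreover, for every $s\in[s_0,\infty]$,
\begin{equation}
\label{eq:TV}
\|Q_s^t(x,\cdot)-\pi\|_\TV\le F\rho^t\sum_{v\in G}V_v(x)\qquad\text{for all }x\in\X,\ t\ge0 .
\end{equation}
The constants $c>0$, $\rho<1$ and $s_0,F<\infty$ depend only on $D$, $L$, $\alpha$ and the local data.
\end{thm}

One step of $Q_{s_0}$ uses at most $s_0n$ of the updates $K_v$ on average, and $Q_\infty$ is a blocked Gibbs sampler. By \eqref{eq:TV}, both mix in $O(\log n)$ steps from any state with $\sum_vV_v(x)\le n^{O(1)}$. We prove Theorem \ref{thm:tree} by verifying the hypothesis of Theorem \ref{thm:main}, so \eqref{eq:TV} holds in that setting too. This verification depends on the required level $R$ being polynomial in $L$ and independent of $\e$.

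Taking blocks of size one gives a simple criterion.

\begin{cor}
\label{cor:dobrushin}
Let $G$ have growth exponent $D$, let $0<\delta\le1$, and put $R=(2^{D+1}/\delta)^A$. For $v\ne u$, let $a_{vu}$ be the largest total variation distance between the laws of the coordinate $v$ under $\pi_v(x,\cdot)$ and $\pi_v(y,\cdot)$, over $x,y\in C_R$ that differ only at $u$. If $\sum_va_{vu}\le1-\delta$ for every $u$, then the conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
The degrees are less than $2^D$, so $G$ has a proper coloring with $2^D$ colors. Let $\Lambda$ be a uniformly chosen color class. If $x,y\in C_R$ differ only at $u$, the expectation in Definition \ref{defn:mixing} is at most $1-2^{-D}+2^{-D}\sum_va_{vu}$. Hence $\pi$ is $(1,2^{-D}\delta)$-mixing on $C_R$.
\end{proof}

\subsection{Related work}

The linear form of Definition \ref{defn:drift} goes back to Dobrushin's existence theorem for Gibbs measures \cite{D70}. The closest precursor of Corollary \ref{cor:dobrushin} is the criterion of Dobrushin and Pechersky \cite{DP83}; see also \cite{CKKP15}. It combines such a bound with weak dependence on a sublevel set to obtain uniqueness of the Gibbs measure and decay of correlations. That criterion allows any graph of bounded degree, but it needs $\lambda$ to be small in terms of the degree. Wu \cite{W06} derives a Poincar\'e inequality from Dobrushin's condition imposed on the whole state space.

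For bounded spins, our theorems have well-known counterparts. Holley and Stroock \cite{HS89} treat one-dimensional systems. Block criteria originate with Dobrushin and Shlosman \cite{DS85}, and their consequences for the dynamics are developed in \cite{M99,DSVW04}. Bounds in terms of the width of the graph appear in \cite{BKMP05}, and a recursion over separators appears in \cite{C24}.

For unbounded spins, dimension-free inequalities are known for Langevin dynamics when the conditional laws satisfy uniform functional inequalities and the interactions have bounded second derivatives \cite{Z96,OR07}. They are also known for Gibbs samplers under log-concavity \cite{ALZ24}. For state space models, the stability results of \cite{SLM17,KLSV23} for blocked and particle Gibbs samplers assume strong mixing conditions, which typically hold only on compact spaces. Yang and Rosenthal \cite{YR23} obtain complexity bounds from a modified global drift and minorization condition in models where the chain contracts quickly to a set on which it can be minorized. We know of no earlier result that derives a dimension-free rate from local drift and minorization alone.

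Several ideas in the proofs are borrowed. Lemma \ref{lemma:harris} is the argument of Hairer and Mattingly \cite{HM11}, and Lemma \ref{lemma:spectral} is standard \cite{RR97}. The square root in the weighted distance of Section \ref{sec:main} comes from Hairer, Mattingly and Scheutzow \cite{HMS11}. The reduction to states that differ at one site is path coupling \cite{BD97}.

For Gibbs updates on graphs of bounded degree, a bound on $\gamma$ also controls every deterministic scan, with a loss that depends only on the degree; see \cite{AAV16,BR26}.

\subsection{Limits of the method}

The Ising model at any fixed temperature satisfies the local conditions with $V_v\equiv1$. At low temperature, its Gibbs sampler has $\gamma\le\exp(-cn^{1-1/k})$ on cubes in $\Z^k$ with $k\ge2$ \cite{T89}, and $\gamma\le n^{-c}$ on binary trees \cite{BKMP05}. The exponent in Theorem \ref{thm:td} therefore has the right order for these graphs. The same examples show that neither the tree structure nor the growth condition can be dropped from Theorem \ref{thm:tree}, and that Theorem \ref{thm:main} needs some form of weak dependence.

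The inequality $\lambda<1$ is also needed. The Gibbs sampler for the law of an $n$-step Gaussian random walk satisfies both local conditions with $V_v=1+|x_v|$ and $\lambda=1$. The test function $\sum_vx_v$ shows that $\gamma=O(n^{-2})$.

Our constants are computable but far from sharp. Sites of unbounded degree, such as the hyperparameter of a large hierarchical model, are not covered. Finally, the logarithmic mixing bound \eqref{eq:TV} concerns the samplers $Q_s$. For the plain random scan in Theorems \ref{thm:tree} and \ref{thm:main}, we prove the dimension-free rate and mixing from $\nu$ in $O(n)$ sweeps.

\subsection{Outline}

Section \ref{sec:blocks} collects estimates for a single block and proves Proposition \ref{prop:start}. Sections \ref{sec:td}, \ref{sec:main} and \ref{sec:tree} prove Theorems \ref{thm:td}, \ref{thm:main} and \ref{thm:tree}, in that order. Section \ref{sec:example} verifies the local conditions for nonlinear state space models.

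\section{Estimates for a single block}
\label{sec:blocks}

We begin with two facts about general Markov chains.

\begin{lemma}
\label{lemma:harris}
Let $(X_j,Y_j,U_j)$ be adapted to a filtration $(\F_j)$, with $U_j\ge0$. Let $b_1\ge1$ and $0<\e_1\le1$. Suppose that $X_j=Y_j$ implies $X_{j+1}=Y_{j+1}$, that
\[
\E[U_{j+1}\mid\F_j]\le\tfrac14U_j+b_1,
\]
and that $\Prob(X_{j+1}=Y_{j+1}\mid\F_j)\ge\e_1$ on the event $\{U_j\le4b_1\}$. Then
\[
\Prob(X_j\ne Y_j)\le(1-\e_1/3)^j(1+\E U_0).
\]
\end{lemma}

\begin{proof}
Put $\beta=\e_1/(2b_1)$ and $Z_j=\1\{X_j\ne Y_j\}(1+\beta U_j)$. Suppose that $X_j\ne Y_j$. If $U_j\le4b_1$, then $\E[Z_{j+1}\mid\F_j]\le1-\e_1/2+\beta U_j/4$. If $U_j>4b_1$, then $\E[Z_{j+1}\mid\F_j]\le1+\beta U_j/2$ and $\beta U_j>2\e_1$. In both cases $\E[Z_{j+1}\mid\F_j]\le(1-\e_1/3)Z_j$. Now iterate and use $\beta\le1$.
\end{proof}

In particular, suppose that a kernel $Q$ satisfies $QU\le U/4+b_1/2$, and that $Q(x,\cdot)\ge\e_1\nu'$ for a fixed probability measure $\nu'$ whenever $U(x)\le4b_1$. Coupling two copies of the chain through $\nu'$ and taking $U_j=U(X_j)+U(Y_j)$ gives
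\begin{equation}
\label{eq:harris}
\|Q^j(x,\cdot)-Q^j(y,\cdot)\|_\TV\le(1-\e_1/3)^j\big(1+U(x)+U(y)\big).
\end{equation}

\begin{lemma}
\label{lemma:spectral}
Let $Q$ be reversible with respect to $\mu$, with nonnegative eigenvalues. Suppose that $\int\|Q^j(x,\cdot)-\mu\|_\TV\,\mu(dx)\le C\theta^j$ for all $j$, where $C<\infty$. Then
\[
(1-\theta)\Var_\mu(f)\le\langle f,(I-Q)f\rangle_\mu\qquad\text{for all }f\in L^2(\mu).
\]
\end{lemma}

\begin{proof}
Let $f$ be bounded with mean zero, and let $\psi_f$ be its spectral measure on $[0,1]$. Then $\int t^j\psi_f(dt)=\langle f,Q^jf\rangle_\mu\le2C\|f\|_\infty^2\theta^j$ for all $j$. Hence $\psi_f$ is supported on $[0,\theta]$, which proves the inequality for $f$. Bounded functions are dense in $L^2(\mu)$.
\end{proof}

We return to the sampler. Let $R\ge b$, and suppose that $x$ has level $R$ on $\bar B$. A coordinate drawn from $\nu_v$ again has level $R$. Therefore, if we update each site of $B$ once in a fixed order,
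\begin{equation}
\label{eq:sweep}
\text{the new coordinates in $B$ have law at least }\e(R)^{|B|}\nu_B .
\end{equation}

The drift condition is conveniently described by a walk on $G$. Fix $\Lambda\subset G$. While the walker is at a site $u\in\Lambda$, it waits for an exponential time of mean $1$. It then moves to $u'$ with probability $c_{uu'}$, and dies with the remaining probability. Outside $\Lambda$ it stays where it is. Let $q_\Lambda^s(v,u)$ be the probability that the walker started at $v$ is alive and at $u$ at time $s$, and let $q^\infty_\Lambda$ be the limit as $s\to\infty$. Each attempted move kills the walker with probability at least $1-\lambda$. So for $v\in\Lambda$:
\begin{enumerate}
\item[(W1)] $q^s_\Lambda(v,\cdot)$ is supported on $\bar B$, where $B$ is the component of $\Lambda$ containing $v$, and its mass on $B$ is at most $e^{-(1-\lambda)s}$;
\item[(W2)] its total mass is at most $1$, and at most $1-(1-\lambda)/2$ if $s\ge1$;
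\item[(W3)] $q^\infty_\Lambda(v,\cdot)$ is supported on $\partial B$, and it gives mass at most $\lambda^r$ to the sites at distance at least $r$ from $v$.
\end{enumerate}
From now on, $b_*=b/(1-\lambda)$.

\begin{lemma}
\label{lemma:moment}
For all $\Lambda\subset G$, $v\in G$, $x\in\X$ and $s\in[0,\infty]$,
\begin{equation}
\label{eq:moment}
S^s_\Lambda V_v(x)\le b_*+\sum_uq^s_\Lambda(v,u)V_u(x).
\end{equation}
Furthermore, for all $k$, $R$ and $\eta>0$ there is $s_0<\infty$, depending only on $k,R,\eta$ and the local data, such that
\begin{equation}
\label{eq:block}
\|S^s_B(x,\cdot)-\pi_B(x,\cdot)\|_\TV\le\eta
\end{equation}
whenever $s\ge s_0$, $|B|\le k$, and $x$ has level $R$ on $\bar B$.
\end{lemma}

\begin{proof}
We first prove \eqref{eq:moment} for finite $s$. Let $m=|\Lambda|\ge1$ and $P_\Lambda=m^{-1}\sum_{v\in\Lambda}K_v$. Let $c_\Lambda$ be the matrix whose row $v$ is $(c_{vu})_u$ for $v\in\Lambda$, and is the corresponding row of the identity otherwise. The matrix $a=I-(I-c_\Lambda)/m$ has nonnegative entries. Regard $V=(V_v)$ as a vector of functions. The drift condition gives
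\[
P_\Lambda V\le aV+\frac bm\1_\Lambda,\qquad a\1_\Lambda\le\Big(1-\frac{1-\lambda}m\Big)\1_\Lambda .
\]
By induction, $P_\Lambda^jV\le a^jV+b_*\1_\Lambda$. Now average over $j$ with the Poisson law of mean $ms$. This turns $P_\Lambda^j$ into $S_\Lambda^s$ and $a^j$ into $e^{-s(I-c_\Lambda)}=q^s_\Lambda$.

Next, let $B$ and $x$ be as in \eqref{eq:block}. We may assume that $R\ge b$. Fix the coordinates outside $B$, and put $U=\sum_{v\in B}V_v$. Choose $s_1\ge1$ with $ke^{-(1-\lambda)s_1}\le1/4$, and let $b_1=2k(b_*+R)$. By (W1) and the case already proved, $S^{s_1}_BU\le U/4+b_1/2$.

With probability at least $e^{-ks_1}/k!$, the kernel $S_B^{s_1}$ performs exactly one update at each site of $B$, in a prescribed order. By \eqref{eq:sweep}, it dominates $\e_1\nu_B$ on $\{U\le4b_1\}$, where $\e_1=e^{-ks_1}\e(4b_1)^k/k!$. Thus \eqref{eq:harris} applies to $S_B^{s_1}$.

The measure $\pi_B(x,\cdot)$ is stationary for $S_B^s$. Integrate \eqref{eq:harris} against it, using dominated convergence, and recall that the distance from stationarity is nonincreasing in time. We find that $S^s_B(x,\cdot)\to\pi_B(x,\cdot)$ in total variation. Every pair $B,x$ meets the hypotheses for some $k$ and $R$, so this convergence always holds. Applying it to $\min(V_v,h)$ and letting $h\to\infty$ proves \eqref{eq:moment} for $s=\infty$.

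It follows that $\pi_BU(x)\le b_1/2$, and we also have $U(x)\le b_1/2$. Integrating \eqref{eq:harris} once more bounds the left side of \eqref{eq:block} by $(1-\e_1/3)^j(1+b_1)$ for $s\ge js_1$.
\end{proof}

Taking $\Lambda=G$ and $s=\infty$ in \eqref{eq:moment} shows that $\pi(V_v)\le b_*$ for every $v$.

\begin{proof}[Proof of Proposition \ref{prop:start}]
Let $R=2b_*/(1-\lambda)$, and reveal the coordinates of a sample from $\pi$ one at a time. Suppose that those already revealed have level $R$. By \eqref{eq:moment} and (W3), the conditional mean of the next $V_v$ is at most $b_*+\lambda R=R(1+\lambda)/2$. By Markov's inequality, $V_v\le R$ with conditional probability at least $(1-\lambda)/2$. Hence $\pi(C_R)\ge((1-\lambda)/2)^n$.

Since $\pi$ is invariant under a full sweep, \eqref{eq:sweep} gives $\pi\ge\pi(C_R)\e(R)^n\nu$. This is the first claim. The second follows because $P$ has norm at most $1-\gamma/n$ on the functions of mean zero in $L^2(\pi)$.
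\end{proof}

\section{Treedepth bound}
\label{sec:td}

For $B\subset G$, let $\tau(B)$ be the least constant such that
\[
\Var_\mu(f)\le\tau(B)\langle f,H_Bf\rangle_\mu\qquad\text{for all }f\in L^2(\mu)
\]
for every measure $\mu=\pi_B(x,\cdot)$ in which $x$ has level $b$ on $\partial B$. Then $\tau(\emptyset)=0$ and $\tau(G)=1/\gamma$. The measure $\mu$ is a product over the components of $B$. By tensorization of the variance, $\tau(B)$ is at most the largest value of $\tau$ on a component.

The next lemma removes one site at a constant cost, even though $\tau$ says nothing about large boundary values.

\begin{lemma}
\label{lemma:recursion}
There is a constant $C$, depending only on $\Delta$ and the local data, such that for all $v\in B\subset G$,
\[
\tau(B)\le C\big(\log(2|B|)+\tau(B\setminus v)\big).
\]
\end{lemma}

\begin{proof}
Fix boundary values of level $b$ and the corresponding measure $\mu$. Put $k=|B|$, $b'=b_*+b$ and $U=\sum_{u\in B}V_u$. Let $S=S^s_B$, where $s$ is defined by
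\[
e^{-(1-\lambda)s}=\frac1{104\,kb'} .
\]
Let $E$ be the kernel that applies $\pi_{B\setminus v}$ if $V_v\le b$, and does nothing otherwise. It is an orthogonal projection in $L^2(\mu)$. Conditioning on the coordinate $v$ gives
\begin{equation}
\label{eq:E}
\|(I-E)f\|^2\le\tau(B\setminus v)\langle f,H_Bf\rangle_\mu .
\end{equation}
Our auxiliary chain is
\[
Q=SK_vEK_vS=(EK_vS)^*(EK_vS),
\]
which is reversible with nonnegative eigenvalues.

\emph{Drift for $Q$.} Lemma \ref{lemma:moment} and Definition \ref{defn:drift} give
\begin{equation}
\label{eq:SV}
SV_u\le b'+\frac{U}{104\,kb'}\qquad(u\in B)
\end{equation}
as well as
\[
SU\le\frac U{16}+kb',\qquad K_vU\le2U+2b,\qquad EU\le U+kb' .
\]
Applying these in turn, we get $K_vEK_vSU\le4U+9kb'$, and so $QU\le U/4+13kb'$. Set $b_1=26kb'$.

\emph{Minorization for $Q$.} Suppose that $U(x)\le4b_1$. By \eqref{eq:SV}, after the step $S$ every site of $\bar v$ has $\E V_u\le b'+1$. With probability at least $1/2$, the state then has level $R_1=2(\Delta+1)(b'+1)$ on $\bar v$. In that case the step $K_v$ draws the coordinate $v$ from $\nu_v$ with probability $\e(R_1)$. Such a draw has level $b$, so the step $E$ resamples all of $B\setminus v$.

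Hence $SK_vE(x,\cdot)\ge\e_1\nu'$, where $\e_1=\e(R_1)/2$ and $\nu'$ does not depend on $x$. It follows that $Q(x,\cdot)\ge\e_1\nu'K_vS$. Since $\mu(U)<\infty$, \eqref{eq:harris} and Lemma \ref{lemma:spectral} yield
\begin{equation}
\label{eq:Qgap}
\frac{\e_1}3\Var_\mu(f)\le\langle f,(I-Q)f\rangle_\mu .
\end{equation}

\emph{Comparison with $H_B$.} Write $\mathcal E(f)=\langle f,H_Bf\rangle_\mu$, $h=Sf$ and $g=K_vh$. Then
\[
\langle f,(I-Q)f\rangle_\mu=\big(\|f\|^2-\|h\|^2\big)+\big(\|h\|^2-\|g\|^2\big)+\|(I-E)g\|^2 .
\]
By the spectral theorem, $\mathcal E(h)\le\mathcal E(f)$ and the first term is at most $2s\mathcal E(f)$. Both $\|h\|^2-\|g\|^2$ and $\|h-g\|^2$ are at most $2\langle h,(I-K_v)h\rangle_\mu\le2\mathcal E(f)$. By \eqref{eq:E},
\[
\|(I-E)g\|^2\le2\|(I-E)h\|^2+2\|h-g\|^2\le\big(2\tau(B\setminus v)+4\big)\mathcal E(f).
\]
Together with \eqref{eq:Qgap}, this gives $\tau(B)\le(3/\e_1)\big(2s+6+2\tau(B\setminus v)\big)$. Since $s$ is at most a constant times $\log(2k)$, the lemma follows.
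\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:td}]
We show by induction on $j$ that $\tau(B)\le C_2^{\,j}$ whenever $\td(B)\le j$. We may assume that $B$ is connected and $j\ge1$. Choose $v$ with $\td(B\setminus v)\le j-1$.

Removing a site from a connected set leaves at most $\Delta$ components, so induction also gives $|B|\le(\Delta+1)^j$. Lemma \ref{lemma:recursion} therefore implies that $\tau(B)\le C_1(j+C_2^{\,j-1})$, where $C_1$ depends only on $\Delta$ and the local data. If $C_2=\max(2,2C_1)$, this is at most $C_2^{\,j}$.
\end{proof}

\section{Dimension-free bound}
\label{sec:main}

In this section we prove Theorem \ref{thm:main}. We run two copies of $Q_s$ for a fixed number $T$ of steps and examine one site at a time. If the drift functions are large near that site, they decrease by a large factor. If they are moderate, the disagreement at that site is likely to disappear. Either gain outweighs the spread of disagreements, because the graph has polynomial growth.

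\subsection*{Choice of constants}

Put
\[
\kappa=\frac{\alpha(1-\lambda)}2,\qquad b_2=\frac{b_*}\kappa,\qquad c_D=\sum_{j\ge0}e^{-j}(j+1)^D .
\]
For a positive integer $T$, define
\[
\ell=T(L+1),\qquad N=(1+\ell)^D,\qquad M=48\,b_2c_DN^3 .
\]
We need $T$ and $R$ to satisfy
\begin{equation}
\label{eq:constants}
(1-\kappa)^T\le\frac1{3NM},\qquad R\ge9TN^2M^2 .
\end{equation}
Let $\xi=2L/\alpha\ge2$ and $T=\lceil\xi^{A_0}\rceil$, where $A_0\ge2$. Then $\kappa T\ge(1-\lambda)\xi^{A_0-1}$, while $\log(3NM)\le CA_0\log\xi$ with $C=C(D,\lambda,b)$. So the first inequality holds for a suitable $A_0=A_0(D,\lambda,b)$. The second then holds for $R=\xi^A$ with a suitable $A=A(D,\lambda,b)$.

Finally, let $\eta=1/(6TNM)$. Take $s_0\ge1$ from Lemma \ref{lemma:moment}, for this $R$ and $\eta$ and for $k=(1+L)^D$. Fix $s\in[s_0,\infty]$ and write $Q=Q_s$.

\subsection*{The coupling}

Given $(X_t,Y_t)=(x,y)$, draw one set $\Lambda$ for both copies. The kernel $S^s_\Lambda$ acts independently on the components $B$ of $\Lambda$. In each component, couple the new coordinates so as to attain the $\dbar$ distance between their laws under $S^s_B(x,\cdot)$ and $S^s_B(y,\cdot)$. These couplings can be chosen measurably in $(x,y)$, because the spaces are Polish and the cost is nonnegative and lower semicontinuous \cite{Z00}.

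If $x$ and $y$ agree on $\bar B$, then the new coordinates in $B$ agree. Disagreements therefore travel a distance at most $L+1$ in one step, and at most $\ell$ in $T$ steps.

For $z\in G$, define
\[
U_z(x,y)=\sum_{u\in G}e^{-|u-z|/\ell}\big(V_u(x)+V_u(y)\big).
\]
The growth condition implies that $\sum_ue^{-|u-z|/\ell}\le c_DN$. Also $U_z\ge1$, and $U_z\le eU_u$ whenever $|u-z|\le\ell$. In the next two lemmas the coupling starts from $(x,y)$.

\begin{lemma}
\label{lemma:Udrift}
For every $z\in G$,
\[
\E U_z(X_T,Y_T)\le\frac{M+U_z(x,y)}{24N^2}.
\]
\end{lemma}

\begin{proof}
Average \eqref{eq:moment} over $\Lambda$. By (W1), (W2) and $\Prob(v\in\Lambda)\ge\alpha$, we have $QV\le b_*+qV$ for a nonnegative matrix $q$. Its row sums are at most $1-\kappa$, and $q(v,u)=0$ when $|u-v|>L+1$. Iterating,
\begin{equation}
\label{eq:Qt}
Q^tV_v(x)\le b_2+(1-\kappa)^t\max_{|u-v|\le t(L+1)}V_u(x).
\end{equation}
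Take $t=T$, bound the maximum by a sum, and add over $v$ with weights $e^{-|v-z|/\ell}$. Each site $u$ occurs for at most $N$ sites $v$, and for these $e^{-|v-z|/\ell}\le e\cdot e^{-|u-z|/\ell}$. Hence
\[
\E U_z(X_T,Y_T)\le2b_2c_DN+eN(1-\kappa)^TU_z(x,y).
\]
The first term equals $M/(24N^2)$. By \eqref{eq:constants}, the coefficient in the second is at most $1/M\le1/(24N^2)$.
\end{proof}

\begin{lemma}
\label{lemma:agree}
If $U_z(x,y)\le M$, then $X_T$ and $Y_T$ differ at $z$ with probability at most $1/M$.
\end{lemma}

\begin{proof}
For $0\le t\le T$, let $\Gamma_t$ be the ball about $z$ of radius $(T-t)(L+1)$. Let $N_t$ be the number of sites of $\Gamma_t$ at which $X_t$ and $Y_t$ differ. Then $N_t\le N$, and the probability in question is $\E N_T$.

Call the time $t$ \emph{good} if $X_t$ and $Y_t$ both have level $R$ on $\Gamma_t$. For $v\in\Gamma_t$, the maximum in \eqref{eq:Qt} involves only sites within distance $\ell$ of $z$. Therefore
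\[
\E[V_v(X_t)+V_v(Y_t)]\le2b_2+eU_z(x,y)\le3M .
\]
By Markov's inequality, $t$ fails to be good with probability at most $3NM/R$.

Suppose that $t<T$ is good. Define $x',y'\in C_R$ to agree with $X_t,Y_t$ on $\Gamma_t$, and with one fixed point of $C_R$ elsewhere. They differ at $N_t$ sites. Every component $B$ of $\Lambda$ that meets $\Gamma_{t+1}$ has $\bar B\subset\Gamma_t$. By \eqref{eq:block}, the expected number of disagreements in such a component after the step is at most
\[
\dbar_B\big(\pi_B(x',\cdot),\pi_B(y',\cdot)\big)+2\eta|B|,
\]
where $\dbar_B$ compares the marginals on $B$. Add these bounds and the disagreements in $\Gamma_{t+1}\setminus\Lambda$. The $\dbar$ distances between marginals on disjoint sets add up to at most the distance between the joint laws. So, given $X_t$, $Y_t$ and $\Lambda$, the mean of $N_{t+1}$ is at most
\[
\dbar\big(\pi_\Lambda(x',\cdot),\pi_\Lambda(y',\cdot)\big)+2\eta N .
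\]

We can pass from $x'$ to $y'$ inside $C_R$ by changing one site at a time. By the triangle inequality and Definition \ref{defn:mixing}, the average of the last display over $\Lambda$ is at most $(1-\alpha)N_t+2\eta N$. Including the possibility that $t$ is not good, we obtain
\[
\E N_{t+1}\le(1-\alpha)\E N_t+2\eta N+\frac{3N^2M}R .
\]
Consequently
\[
\E N_T\le(1-\alpha)^TN+2\eta TN+\frac{3TN^2M}R .
\]
Each of the three terms is at most $1/(3M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\Psi(x,y)=\sum_{z\in G}\1\{x_z\ne y_z\}\,U_z(x,y)^{1/2}.
\]
Let $p_z$ be the probability that $X_T$ and $Y_T$ differ at $z$. We claim that
\begin{equation}
\label{eq:dichotomy}
p_z\,\E U_z(X_T,Y_T)\le\frac{U_z(x,y)}{12N^2}.
\end{equation}
If $U_z(x,y)\ge M$, this follows from Lemma \ref{lemma:Udrift} and $p_z\le1$. Otherwise Lemmas \ref{lemma:Udrift} and \ref{lemma:agree} bound the left side by $1/(12N^2)$, and $U_z\ge1$.

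We have $p_z=0$ unless $z$ is within distance $\ell$ of a site $u$ with $x_u\ne y_u$. By the Cauchy--Schwarz inequality and \eqref{eq:dichotomy},
\[
\E\Psi(X_T,Y_T)\le\sum_{u:\,x_u\ne y_u}\ \sum_{|z-u|\le\ell}\Big(\frac{eU_u(x,y)}{12N^2}\Big)^{1/2}\le\frac12\Psi(x,y).
\]
Since $\1\{x\ne y\}\le\Psi(x,y)\le\sum_zU_z(x,y)$, iteration gives
\[
\Prob(X_{jT}\ne Y_{jT})\le2^{-j}c_DN\sum_u\big(V_u(x)+V_u(y)\big).
\]
Integrate over $y$ with respect to $\pi$, and use $\pi(V_u)\le b_*$. As the distance from stationarity is nonincreasing in time, we get \eqref{eq:TV} with $\rho=2^{-1/T}$ and $F=4b_*c_DN$.

Now take $s=s_0$. The kernel $Q$ is an average of the operators $e^{-sH_\Lambda}$, so it is reversible with nonnegative eigenvalues. The right side of \eqref{eq:TV} is $\pi$-integrable, so Lemma \ref{lemma:spectral} applies. Moreover $I-e^{-sH_\Lambda}\le sH_\Lambda\le sH$ for every $\Lambda$. Thus
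\[
(1-\rho)\Var_\pi(f)\le\langle f,(I-Q)f\rangle_\pi\le s_0\langle f,Hf\rangle_\pi ,
\]
and $\gamma\ge(1-\rho)/s_0$.
\end{proof}

\section{Tree-like graphs}
\label{sec:tree}

To prove Theorem \ref{thm:tree}, we use drift and minorization once more, now in space. Along a path in the tree, the values of the cells form a Markov chain, and this chain forgets a boundary value of level $R$ within $O(\log R)$ steps.

Adding edges to $G$ preserves all our assumptions. We may therefore suppose that any two sites in equal or adjacent cells are neighbors. Then $G$ has growth exponent $D+w$, and the distance between sites in different cells is the distance between those cells in the tree. In this section, $C$ and $c$ denote positive constants that depend only on $D$, $w$ and the local data.

Choose a root of the tree and an integer $L\ge2$. Let $J$ be uniform on $\{0,\dots,L-1\}$, and let $\Lambda$ be the union of the cells whose depth is not congruent to $J$ modulo $L$. The components of $\Lambda$ have diameter at most $2L$, and each site lies in $\Lambda$ with probability $1-1/L$.

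\begin{lemma}
\label{lemma:influence}
Let $R\ge2$, and let $x,y\in C_R$ differ at one site. For every value of $J$,
\[
\dbar\big(\pi_\Lambda(x,\cdot),\pi_\Lambda(y,\cdot)\big)\le C(\log R)^{D+1}.
\]
\end{lemma}

\begin{proof}
Let $o$ be the cell in which $x$ and $y$ differ. If $o\subset\Lambda$, the two measures are equal. Otherwise they differ only at $o$ and on the components $B$ of $\Lambda$ adjacent to $o$. Fix such a component.

\emph{The coupling.} For a cell $i$ of $B$, let $i^-$ be its neighbor in the direction of $o$. Let $B_i$ be the union of the cells of $B$ whose path to $o$ contains $i$. The boundary of $B_i$ consists of the cell $i^-$ and of cells outside $\Lambda$ on which $x$ and $y$ agree. Let $M_i(a,\cdot)$ be the marginal on $i$ of $\pi_{B_i}$ when the cell $i^-$ has the value $a$.

We can sample $X\sim\pi_B(x,\cdot)$ and $Y\sim\pi_B(y,\cdot)$ outward from $o$, using the kernels $M_i$ in both cases. At each cell we use a maximal coupling, with fresh randomness. If the samples agree on a cell, they then agree on all cells beyond it.

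Fix a path $o=i_0,i_1,\dots,i_r$ leading away from $o$, with $i_1,\dots,i_r$ in $B$. Let $\F_k$ be generated by the values of both samples on $i_0,\dots,i_k$, and put
\[
U_k=\sum_{v\in i_k}\big(V_v(X)+V_v(Y)\big).
\]
Given $\F_k$, the value of $X$ on any later cell of the path is distributed as under $\pi_{B_{i_{k+1}}}$, with the boundary value $X_{i_k}$ on $i_k$. The same holds for $Y$.

\emph{A stretch far from the boundary.} Let $j\ge2$ be the least integer with $\lambda^{j-1}R\le1$, so that $j\le C\log R$. Call a cell \emph{deep} if its depth differs by at least $j$ from every integer congruent to $J$. A deep cell is at distance at least $j$ from $G\setminus\Lambda$.

Along the path, the depth first decreases and then increases, and either part may be empty. One of these monotone parts contains at least $r/2$ of the cells $i_1,\dots,i_r$. Its deep cells are consecutive, and at most $2(j-1)$ of its cells are not deep. So if $r\ge4j$, there are consecutive deep cells $i_p,\dots,i_{p'}$ with $p'-p\ge r/2-2j$.

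\emph{Drift along the stretch.} Let $p\le k<p'$. Consider a site $v\in B_{i_{k+1}}$ at distance $m'$ from $i_k$ and at distance at least $j-1$ from $G\setminus\Lambda$. By \eqref{eq:moment} and (W3), its mean under $\pi_{B_{i_{k+1}}}$ satisfies
\begin{equation}
\label{eq:spatial}
\E V_v\le b_*+1+\lambda^{m'}U_k ,
\end{equation}
where the boundary value on $i_k$ is either $X_{i_k}$ or $Y_{i_k}$. More precisely, $U_k$ may be replaced here by the part of its sum that comes from the sample in question. Choose $m\ge1$ with $w\lambda^m\le1/4$, and let $b_1=2w(b_*+1)$. Summing over the sites of $i_{k+m}$ and over both samples gives
\[
\E[U_{k+m}\mid\F_k]\le\tfrac14U_k+b_1\qquad(p\le k\le p'-m).
\]

\emph{Minorization along the stretch.} Suppose that $p\le k<p'$ and $U_k\le4b_1$. There are at most $2^Dw$ sites in $i_{k+1}$ and its neighboring cells. Each of them either belongs to $i_k$ or satisfies \eqref{eq:spatial}. So under $\pi_{B_{i_{k+1}}}$, with probability at least $1/2$ they all have level
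\[
R_2=2^{D+1}w(b_*+1+4b_1).
\]
The measure $\pi_{B_{i_{k+1}}}$ is invariant under a sweep of the cell $i_{k+1}$. By \eqref{eq:sweep}, both $M_{i_{k+1}}(X_{i_k},\cdot)$ and $M_{i_{k+1}}(Y_{i_k},\cdot)$ dominate $\e_1\nu_{i_{k+1}}$, where $\e_1=\e(R_2)^w/2$. The samples therefore agree on $i_{k+1}$, and on all later cells, with conditional probability at least $\e_1$.

\emph{Conclusion.} The constants $m$, $b_1$ and $\e_1$ do not depend on $R$, $L$ or $n$. By \eqref{eq:moment}, $\E U_p\le2w(b_*+R)$. Apply Lemma \ref{lemma:harris} at the cells $i_p,i_{p+m},i_{p+2m},\dots$ to get, for $r\ge4j$,
\[
\Prob(X_{i_r}\ne Y_{i_r})\le CR\,(1-\e_1/3)^{\lfloor(r/2-2j)/m\rfloor}.
\]
This is at most $e^{-cr}$ once $r\ge C\log R$. At most $(1+r)^D$ cells lie at distance $r$ from $o$. Over all the components, the expected number of disagreements is thus at most
\[
1+w\sum_{1\le r<C\log R}(1+r)^D+w\sum_{r\ge1}(1+r)^De^{-cr}\le C(\log R)^{D+1}. \qedhere
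\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $A=A(D+w,\lambda,b)\ge1$ be the constant from Theorem \ref{thm:main}, and put $R=(8L)^A$. Suppose that $x,y\in C_R$ differ at one site. Then $\pi_\Lambda(x,\cdot)=\pi_\Lambda(y,\cdot)$ unless that site is outside $\Lambda$, which has probability $1/L$. By Lemma \ref{lemma:influence},
\[
\E\,\dbar\big(\pi_\Lambda(x,\cdot),\pi_\Lambda(y,\cdot)\big)\le\frac{C\,(A\log8L)^{D+1}}L .
\]
Choose $L$, depending only on $D$, $w$ and the local data, so that the right side is at most $1/2$. Then $\pi$ is $(2L,1/2)$-mixing on $C_R$, and $R$ is exactly the level required by Theorem \ref{thm:main}.
\end{proof}

\section{Example: Nonlinear state space models}
\label{sec:example}

Consider a latent autoregression $x_k=\phi x_{k-1}+h_k(x_{k-1})+Z_k$, where the $Z_k$ and $x_1$ are independent standard Gaussians. Let $g_k>0$ be the likelihood of the $k$th observation. The posterior on $\R^n$ has density proportional to
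\begin{equation}
\label{eq:ssm}
e^{-x_1^2/2}\prod_{k=2}^n\exp\Big(-\tfrac12\big(x_k-\phi x_{k-1}-h_k(x_{k-1})\big)^2\Big)\prod_{k=1}^ng_k(x_k).
\end{equation}
We normalize so that $g_k(0)=1$. Assume that $|\phi|<1$, that $h_k$ and $g_k$ are measurable, and that for some $a\ge1$ and every $k$:
\begin{enumerate}
\item[(a)] $|h_k|\le a$;
\item[(b)] $g_k(x)\le ae^{a|x-x'|}g_k(x')$ whenever $x'$ lies between $0$ and $x$;
\item[(c)] $\int_{-1}^1g_k(x)\,dx\ge1/a$.
\end{enumerate}

For bounded observations $y_k$, these conditions allow the stochastic volatility likelihood $g_k(x)\propto\exp(-x/2-y_k^2e^{-x}/2)$. They also allow the bimodal likelihood $g_k(x)\propto\exp(-(y_k-x^2)^2/2)$ and, after rescaling, the nonlinear dynamics of the benchmark model in \cite{GSS93}. The perturbations $h_k$ may be large and discontinuous, and $|\phi|$ may be close to $1$.

\begin{thm}
\label{thm:ssm}
The single-site Gibbs sampler for \eqref{eq:ssm} has spectral gap per sweep at least $c(\phi,a)>0$, for every $n$. There is also a block length, depending only on $\phi$ and $a$, for which the blocked Gibbs sampler $Q_\infty$ of Section \ref{sec:tree} satisfies
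\[
\|Q^t_\infty(x,\cdot)-\pi\|_\TV\le F\rho^t\sum_{k=1}^n(1+|x_k|),
\]
with $F<\infty$ and $\rho<1$ depending only on $\phi$ and $a$.
\end{thm}

\begin{proof}
The graph is a path, so it suffices to verify the local conditions. Constants below depend only on $\phi$ and $a$. By (b), $g_k(x)\le ae^{a|x|}$. Together with (a), this shows that \eqref{eq:ssm} is bounded by a nondegenerate Gaussian density times a function of at most exponential growth. All the conditional laws are therefore defined.

Fix $k$, and let $Y=1+|x_{k-1}|+|x_{k+1}|$, omitting any missing neighbor. Expanding the squares shows that the conditional density of the $k$th coordinate has the form
\[
f(x)\propto g_k(x)\exp\big(-\tfrac12p(x-\mu)^2+r(x)\big),\qquad1\le p\le2,\qquad|r(x)|\le C(Y+|x|).
\]
Here $\mu=\phi(x_{k-1}+x_{k+1})/(1+\phi^2)$ for $k<n$, and $\mu=\phi x_{n-1}$ for $k=n$. In each case $|\mu|$ is bounded by a combination of $|x_{k-1}|$ and $|x_{k+1}|$ whose coefficients add up to at most
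\[
\lambda_0=\frac{2|\phi|}{1+\phi^2}<1 .
\]

\emph{Drift.} Let $x=|\mu|+t$ with $t\ge1$, and let $x'\in[|\mu|,|\mu|+1]$. Then $(x-\mu)^2-(x'-\mu)^2\ge t^2-1$. Using (b), we find a constant $C'\ge1$ with
\[
\frac{f(x)}{f(x')}\le\exp\big(C(Y+t)-\tfrac12(t^2-1)\big)\le\exp\big(C'Y-\tfrac14t^2\big).
\]
The infimum of $f$ over an interval of length $1$ is at most $1$, so $f(|\mu|+t)\le\exp(C'Y-t^2/4)$. The same bound holds for $f(-|\mu|-t)$. Splitting the integral at $t=2\sqrt{C'Y}$ gives
\[
\int|x|f(x)\,dx\le|\mu|+2\sqrt{C'Y}+4 .
\]
For any $\delta>0$ we have $2\sqrt{C'Y}\le\delta Y+C'/\delta$. Taking $\delta=(1-\lambda_0)/4$ proves the local drift condition with $V_k(x)=1+|x_k|$, $\lambda=(1+\lambda_0)/2$, and a constant $b\ge2$.

\emph{Minorization.} Suppose that the neighbors have level $R$. The unnormalized density above has integral at most $C_1(R)$, and on $[-1,1]$ it is at least $c_1(R)g_k$, where $C_1(R)$ and $c_1(R)>0$ depend only on $R$, $\phi$ and $a$. Let $\nu_k$ have density proportional to $g_k\1_{[-1,1]}$. By (c), the local minorization condition holds with $\e(R)=c_1(R)/(aC_1(R))$.

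Theorem \ref{thm:tree} now gives the spectral gap, and \eqref{eq:TV} gives the total variation bound.
\end{proof}

\end{document}
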